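\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\def\Ind{\operatorname{Ind}}
\def\Ad{\operatorname{Ad}}
\def\SO{\operatorname{SO}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\T{\mathbb{T}}
\def\ft{\mathfrak{t}}\def\fz{\mathfrak{z}}\def\fk{\mathfrak{k}}\def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}}\def\fj{\mathfrak{j}}\def\fa{\mathfrak{a}}\def\fs{\mathfrak{s}}
\def\cT{\mathcal{T}}\def\cE{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
\newtheorem*{claimC}{Claim C}
\newtheorem*{claimD}{Claim D}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The isomorphism problem for compact transformation groups]{The isomorphism problem for the $C^*$-algebras of compact transformation groups}
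\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $G$ act smoothly and effectively on a connected manifold $X$ with at least one fixed point. We prove that the isomorphism class of the crossed product $C_0(X)\rtimes G$ determines the group $G$ and its action near each fixed point. No restriction is placed on the stability subgroups. As a corollary we solve the isomorphism problem for the $C^*$-algebras of the motion groups $V\rtimes K$, where $K$ is a closed connected subgroup of $\SO(V)$: two such groups have isomorphic $C^*$-algebras if and only if they are isomorphic. The proof extracts unlabelled branching multiplicities from the spectrum of the crossed product, and then reconstructs the roots and weights from them by an arithmetic argument.
\end{abstract}

\maketitle

\section{Introduction}

The crossed product $C_0(X)\rtimes G$ of a compact transformation group can forget a great deal about the group. If the action is free, the crossed product is Morita equivalent to $C_0(X/G)$ \cite{Gr}. If $X$ is a point, it records only the degrees of the irreducible representations of $G$. These do not distinguish tori of different positive dimensions, and Larsen \cite{Lar} has shown that they determine a connected semisimple group only up to local isomorphism.

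Between these extremes the stability subgroups vary discontinuously, and the crossed product has much more structure. Its spectrum has been described by Baggett \cite{Bag}, Echterhoff and Emerson \cite{EH} and Neumann \cite{Neu}. Archbold and an Huef \cite{AaH} showed that the multiplicities of limits in the spectrum are branching multiplicities between stability subgroups. In particular, when the principal stability subgroup is trivial, the $C^*$-algebra detects the degree of each irreducible representation of each stability subgroup \cite[Corollary~4.5]{AaH}. The basic examples are the algebras $C^*(V\rtimes K)\cong C_0(V)\rtimes K$ of motion groups, which are described as algebras of operator fields in \cite{RL,RR}.

All this work passes from the action to the $C^*$-algebra. Here we go in the opposite direction. Our main result, Theorem~\ref{thm-main}, concerns smooth effective actions of compact connected Lie groups $G$ and $G'$ on connected manifolds $X$ and $X'$. It says that if $G$ has a fixed point $z$ and
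\[
C_0(X)\rtimes G\cong C_0(X')\rtimes G',
\]
then $G\cong G'$, and the action near $z$ is conjugate to the action near a fixed point of $G'$. The isomorphism of $C^*$-algebras is not required to respect $C_0(X)$, $C_0(X/G)$ or any other structure. For closed connected subgroups $K\subset\SO(V)$ and $K'\subset\SO(V')$ it follows that
\[
C^*(V\rtimes K)\cong C^*(V'\rtimes K')\quad\Longleftrightarrow\quad V\rtimes K\cong V'\rtimes K'
\]
(Corollary~\ref{cor-motion}). Example~\ref{ex-sharp} shows that effectiveness, smoothness, the fixed point and the connectedness of the groups are all needed.

The closest results known to us on the isomorphism problem for connected groups are those of Belti\c t\u a and Belti\c t\u a \cite{BB1,BB2}, which concern Heisenberg groups and nilpotent Lie groups of small dimension. There are also related reconstruction problems for compact groups. The orbit space $V/K$, even with its metric, determines neither $K$ nor $\dim V$ \cite{GL}. Larsen and Pink \cite{LP} and Yu \cite{Yu} study how far a subgroup of a given group is determined by the dimensions of its spaces of invariants. In our problem the ambient group is unknown, and so are the highest weights of its representations.

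The proof has two parts. In \S\ref{sec-spectrum} we show that an isomorphism of crossed products gives a bijection $\Phi:\hat G\to\hat G'$ which preserves degrees and intertwining numbers over corresponding stability subgroups. This starts from the trace formula of \cite{AaH}. The difficulty is that, when the principal stability subgroup is non-trivial, an isomorphism need not induce a map between the orbit spaces. We overcome this using two theorems of Wilking \cite{Wil} on orbit spaces with boundary.

The second part shows that such a bijection exists only for equivalent representations (Theorem~\ref{thm-matching}). In \S\ref{sec-intertwining} we show that the intertwining numbers supply a full set of algebraically independent polynomials in the highest weight. Thus $\Phi$ is piecewise algebraic. Since it also takes lattice points to lattice points, it is affine on large sets (\S\ref{sec-affine}). The finite-difference argument used here goes back to D\"orge's proof of Hilbert's irreducibility theorem \cite{Dor}. This identifies the Lie algebras, and in \S\ref{sec-main} we recover the weights of the representation from the dimensions of the orbit-type strata.

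\section{Preliminaries}\label{sec-prelim}

Throughout, a \emph{linear pair} $(K,V)$ consists of a Euclidean space $V$ and a closed connected subgroup $K$ of $\SO(V)$. Two pairs are \emph{equivalent} if a linear isometry conjugates one group onto the other. Objects attached to a second pair $(K',V')$ carry a prime. We write $S_x$ for the stability subgroup at $x$, and Gothic letters for Lie algebras. The \emph{core} of a subgroup of $K$ is the largest normal subgroup of $K$ which it contains. Manifolds are second countable and without boundary.

\subsection{Weights and characters}
Fix a maximal torus $T$ of dimension $r$, with Weyl group $W$, and a system of $N$ positive roots with half-sum $\rho$. Write $\ft=\ft_s\oplus\fz$, where $\fz$ is the centre of $\fk$ and $\ft_s$ is the sum of the Cartan subalgebras $\ft_i$ of the simple factors $K_i$. We decompose $\ft^*$ accordingly. Let $\Lambda\subset\ft^*$ be the lattice of characters $e^\lambda:\exp Y\mapsto e^{i\langle\lambda,Y\rangle}$ of $T$. It is generated by the weights of $V$. Elements of $\Q\Lambda$ are \emph{rational}, and a \emph{root line} is a line spanned by a root.

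We identify $\hat K$ with the set $\Lambda^+$ of dominant weights. The representation $E_\lambda$ has character $\chi_\lambda$ and degree
\[
d(\lambda)=D(\lambda+\rho),\qquad D(\xi)=\prod_{\alpha>0}\frac{\langle\xi,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]
We use two standard consequences of Weyl's character formula, obtained by passing to the limit at a singular element. First, if $t\in T$ and $t^q=e$, then $\lambda\mapsto\chi_\lambda(t)$ is a polynomial on $\Lambda^+\cap q\Lambda$. Second, if exactly $m$ positive roots vanish at $Y\in\ft$, then for small $t\neq0$
\begin{equation}\label{eq-weyl}
\chi_\lambda(\exp tY)=a(t)\sum_{Y_1\in WY}D_{Y_1}(\lambda+\rho)\,e^{it\langle\lambda+\rho,Y_1\rangle}.
\end{equation}
Here $D_{Y_1}$ is, up to sign, the product of the forms $\langle\,\cdot\,,\alpha^\vee\rangle$ over the positive roots vanishing at $Y_1$. The function $a$ is independent of $\lambda$, and $t^{N-m}a(t)$ has a non-zero limit at $0$.

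A pair is \emph{decomposable} if it has the form $(G_1\times G_2,V_1\oplus V_2)$ with $G_1$ and $G_2$ non-trivial. Let $\Sigma$ be the set of all roots and all non-zero weights of $V$. If $(K,V)$ is indecomposable, then $\Sigma$ is \emph{connected}: it is not contained in the union of two non-zero complementary subspaces of $\ft^*$. Indeed, the reflection in a root from one such subspace would fix the other pointwise. So the subspaces would come from complementary ideals of $\fk$, and each irreducible summand of $V$ would be trivial on one of these ideals.

\subsection{Strata}
The \emph{strata} of $V/K$ are the connected components of the sets of orbits of a fixed type. They are finitely many semialgebraic cones, and the closure of a stratum is a union of strata. A \emph{face} is a stratum of codimension one. Let $V_0\subset V$ be the set of points on principal orbits. We need three known facts.
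\begin{itemize}
\item[(S1)] The set $V\setminus V_0$ has codimension at least $2$ \cite[IV.3.8 and IV.3.12]{Bre}. Hence $V_0$, and the set of principal points in each slice, is connected.
\item[(S2)] If $M$ is a principal stability subgroup, then each non-trivial irreducible summand of the $M$-module $\fk/\fm$ occurs in $\fs_x/\fm$ for some $x\in V^M$ lying over a face.
\item[(S3)] If a compact group $H$ acts orthogonally on a sphere and $F$ is a face of the orbit space, then the complement of the inverse image of $\overline F$ is equivariantly diffeomorphic to the normal bundle of a single orbit.
\end{itemize}
Here (S2) is the Isotropy Lemma of \cite{Wil} for the unit sphere of $V$; if $K$ is transitive on the sphere, take $x=0$. Statement (S3) is the soul orbit theorem \cite{GS,Wil}, and is evident for the circle.

\subsection{Invariants of a stability subgroup}
For a submodule $U$ of $V$, let $\Lambda_U$ be the group generated by the weights of $U$. For $H=S_x$ we put $\Lambda_H=\Lambda_U$, where $U$ is generated by $x$, and call this a \emph{stability lattice}. The core of $H$ is the kernel of $U$. So $\Lambda_H$ has finite index exactly when the core is finite. If $K_i\subset H$ then $\Lambda_H$ vanishes on $\ft_i$, and otherwise $\Lambda_H$ contains the roots of $K_i$. We also put
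\[
\cT_H=\ft\cap\Ad(K)\fh,\qquad \cE_H=\{Y\in\ft:\exp Y\text{ is conjugate to an element of }H\}.
\]
The set $\cT_H$ is the union of the $W$-translates of one rational subspace. The set $\cE_H$ is invariant under $W$ and $-1$.

For rational $w\neq0$, let
\[
\Pi_w=\{Y\in\ft:\langle w,Y\rangle\in2\pi\Z\},\qquad C_w=\exp\Pi_w.
\]
The closed subgroup $C_w$ fixes exactly the weight spaces with weights in $\Z w$. It has a dense cyclic subgroup, so $\Pi_w\subset\cE_H$ if and only if $H$ contains a conjugate of $C_w$.

\begin{lemma}\label{lem-E}
The set $\exp\cE_H$ is a finite union of cosets of subtori of $T$. The Lie algebra of each of these subtori lies in $\cT_H$, and has the same projection to $\fz$ as $\fh$.
\end{lemma}

\begin{proof}
By \cite[\S IV.4]{BtD}, each component of $H$ contains an element $h$ whose centraliser in $H$ has a torus $S$ as identity component, and such that the whole component is conjugate into $hS$. The closed group generated by $hS$ has a dense cyclic subgroup, so is conjugate into $T$. Elements of $T$ which are conjugate in $K$ are conjugate under $W$. Finally, averaging over the powers of $\Ad h$ maps $\fh$ onto $\fs$ without changing projections to $\fz$.
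\end{proof}

\begin{lemma}\label{lem-corank}
Let $w\neq0$ be rational and on no root line.
\begin{enumerate}
\item If $x\neq0$ lies in the real weight space for $\pm w$, then $\cT_{S_x}=W\ker w$.
\item Suppose that $H$ is a stability subgroup with $\cT_H=W\ker w$. Then $H$ is conjugate to some $S_x$ such that the weights occurring in $x$ generate a non-zero subgroup $\Z w_H$ of $\R w$. The lattice $\Lambda_H$ is generated by $w_H$ and the roots in $\R\Lambda_H$. For non-zero $v\in\Q w$ we have $\Pi_v\subset\cE_H$ if and only if $w_H\in\Z v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torus $S=\exp\ker w$ has centraliser $T$, and this gives (1). In (2), choose $x$ so that $S$ is a maximal torus of $S_x$. Only the ``only if'' needs comment. Suppose that $C_v$ fixes $k\cdot x$. By the conjugacy of maximal tori in $S_{k\cdot x}$, we may assume that $k$ normalises $S$. Then $k$ normalises $T$ and acts on $\R w$ by $\pm1$. So the weights occurring in $x$ and in $k\cdot x$ are the same, and they lie in $\Z v$.
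\end{proof}

\subsection{Matchings}
For a closed subgroup $H$ of $K$ and $\lambda,\mu\in\Lambda^+$, let
\[
I_H(\lambda,\mu)=\dim\operatorname{Hom}_H(E_\mu,E_\lambda)=\int_H\chi_\lambda\overline{\chi_\mu}.
\]
A \emph{matching} of $(K,V)$ with $(K',V')$ consists of a degree-preserving bijection $\Phi:\hat K\to\hat K'$ and a dimension-preserving bijection between the strata of $V/K$ and those of $V'/K'$, such that
\[
I_H(\lambda,\mu)=I_{H'}(\Phi\lambda,\Phi\mu)\qquad(\lambda,\mu\in\Lambda^+)
\]
whenever $H$ and $H'$ are stability subgroups over corresponding strata. We call such subgroups \emph{partners}, and $H'$ always denotes a partner of $H$. Taking $L^2$-norms shows that
\begin{equation}\label{eq-relations}
\sum c_\lambda\chi_\lambda=0\text{ on }H\quad\Longleftrightarrow\quad\sum c_\lambda\chi'_{\Phi\lambda}=0\text{ on }H'.
\end{equation}

\section{Intertwining numbers}\label{sec-intertwining}

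In this section $(K,V)$ is a fixed linear pair.

\begin{lemma}\label{lem-link}
For a submodule $U$ of $V$, the relation $E_\mu\subset E_\lambda\otimes U_\C$ generates congruence modulo $\Lambda_U$ on $\Lambda^+$. For a stability subgroup $H$, the relation $I_H(\lambda,\mu)\neq0$ generates congruence modulo $\Lambda_H$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $U$. Every irreducible representation of $K/J$ occurs in a tensor power of $U_\C$. So $\lambda$ and $\mu$ are equivalent exactly when $I_J(\lambda,\mu)\neq0$. Since $J$ is a product of simple factors and a central subgroup, this says that $e^\lambda=e^\mu$ on $T\cap J$, that is, $\lambda-\mu\in\Lambda_U$.

Now let $H=S_x$ and let $U$ be generated by $x$. If $p:E_\lambda\otimes U_\C\to E_\mu$ is a non-zero $K$-map, then $p(\,\cdot\otimes x)$ is a non-zero $H$-map. On the other hand, $I_H\leq I_J$. The second assertion follows.
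\end{proof}

Thus a matching carries congruence modulo $\Lambda_H$ to congruence modulo $\Lambda_{H'}$. In particular, $H$ has finite core if and only if $H'$ has.

\begin{lemma}\label{lem-span}
Suppose that $(K,V)$ is indecomposable, $K$ is non-abelian and $r\geq2$. Then $\ft$ is spanned by the sets $\cT_H$, where $H$ runs through the stability subgroups with finite core.
\end{lemma}

\begin{proof}
Let $\fa$ be the span. We first show that if $Y\in\ft\cap\fs_x$ and $\fj$ is the Lie algebra of the core of $S_x$, then
\begin{equation}\label{eq-core}
Y\in\fa+(\fj\cap\ft).
\end{equation}
This is clear if $\fj=0$. Otherwise, choose a weight $w$ of $V$ which is non-zero on $\fj\cap\ft$, and a vector $y\neq0$ in its real weight space. After changing $Y$ by an element of $\fj\cap\ft$, we have $\langle w,Y\rangle=0$. The vector $y$ is orthogonal to the submodule $V^{\fj}$, which contains $x$, so $S_{x+y}=S_x\cap S_y$. This group has a core of smaller dimension, and $Y\in\fs_{x+y}$. So \eqref{eq-core} follows by induction.

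If $\fa\neq\ft$, then its annihilator is $W$-invariant, so contains either some $\ft_i^*$ or some non-zero $\xi\in\fz^*$. In the first case, indecomposability gives a weight $w$ with $w|_{\ft_i}\neq0$ and $\R w\neq\ft_i^*$. Take $x\neq0$ in its real weight space. Then $K_i$ is not in the core of $S_x$, so $\ft_i^*$ annihilates $\ker w$ by \eqref{eq-core}. This is a contradiction.

In the second case, fix a root $\alpha$. The linear matroid obtained by adjoining $\xi$ to $\Sigma$ is connected, so some cocircuit contains both $\xi$ and $\alpha$ \cite[Chapter~4]{Ox}. This means that there is $Y\in\ft$ with $\langle\xi,Y\rangle\neq0$ and $\langle\alpha,Y\rangle\neq0$ whose annihilator is spanned by elements of $\Sigma$. Let $x$ be a sum of non-zero vectors, one from each real weight space killed by $Y$. An element of $\fj\cap\fz$ is killed by these weights and by all roots. So it lies in $\R Y\cap\fz=0$. Hence $\fj$ is semisimple, and \eqref{eq-core} gives $\langle\xi,Y\rangle=0$, again a contradiction.
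\end{proof}

\begin{prop}\label{prop-independent}
Suppose that $(K,V)$ is indecomposable and $K$ is non-abelian.
\begin{enumerate}
\item There is a finite set of polynomials on $\ft^*\times\ft^*$ such that, for each stability subgroup $H$ and all $\lambda,\mu\in\Lambda^+$, one of them takes the value $I_H(\lambda,\mu)$ at $(\lambda,\mu)$.
\item There are an integer $q\geq1$ and an open ball $\Omega$, with closure in the open dominant chamber, such that the following hold for each class $a\in\Lambda/q\Lambda$ and all large $n$.
\begin{enumerate}
\item $I_H(\lambda,\mu)\neq0$ for all $\lambda,\mu\in n\Omega\cap a$ and all stability subgroups $H$ with finite core.
\item If $r\geq2$, there are stability subgroups $H_1,\dots,H_r$ and $\kappa_1,\dots,\kappa_r\in\Lambda^+$ such that the functions $I_{H_j}(\,\cdot\,,\kappa_j)$ agree on $n\Omega\cap a$ with algebraically independent polynomials of degree at most $2N$.
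\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Under Cartan multiplication, $\bigoplus_{\lambda,\mu}E_\lambda\otimes E_\mu^*$ is a finitely generated integral domain. So is its ring $R_H$ of $H$-invariants, and $I_H$ is the Hilbert function of $R_H$. Present $R_H$ by homogeneous generators. The monomials outside an initial ideal form a basis, and their exponents form a finite disjoint union of translates of coordinate orthants. Thus $I_H$ is a finite sum of translates of vector partition functions. Such a function is supported on a finite fan and is a quasi-polynomial on each of its cones \cite{St}. This gives (1).

It also gives an integer $q$ and a finite arrangement of linear hyperplanes in $\ft^*\times\ft^*$ with the following property. For each stability subgroup $H$, class $a$ and chamber $C$ of the arrangement, $I_H$ agrees with a polynomial $P_{H,C}$ at the points of $(a\times a)\cap C$ beyond a fixed distance from the hyperplanes. We include the root hyperplanes of both factors in the arrangement.

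Choose a regular dominant $\xi_0$ which is not on the boundary of the first projection of any chamber. From now on we consider only chambers $C$ with $(\xi_0,\xi_0)\in\overline C$, and only subgroups $H$ with finite core. If $\Omega$ is a small ball about $\xi_0$, then the sets $\overline C$ cover $\Omega\times\Omega$, and for each $C$ there is a ball $O_C$ with $\overline\Omega\times\overline{O_C}\subset C$.

Since $R_H$ is a domain, the support $\Delta_H$ of $I_H$ is a finitely generated semigroup, and
\begin{equation}\label{eq-monotone}
I_H(p+p_1)\geq I_H(p)\qquad(p_1\in\Delta_H).
\end{equation}
The semigroup is symmetric and contains the dominant diagonal. By Lemma~\ref{lem-link} it generates a subgroup of finite index in $\Lambda\times\Lambda$. After enlarging $q$, this subgroup contains every $a\times a$. The sum of a set of generators and their flips is a diagonal point interior to the cone of $\Delta_H$. Adding dominant diagonal points to small multiples of it, we see that $(\xi_0,\xi_0)$ is interior too. Shrink $\Omega$ so that $\overline\Omega\times\overline\Omega$ is interior. A finitely generated semigroup contains all points of its group which are far enough inside its cone \cite[\S1]{KK}. This proves (a).

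Fix $a$, and put $e=2N-\dim H$. We claim that $\deg P_{H,C}\leq e$. The number $I_H(\lambda,\kappa)$ is the multiplicity of $E_\kappa$ in $E_\lambda\otimes L^2(K/H)$. When $\lambda$ and $\kappa$ are $O(n)$, only summands of $L^2(K/H)$ with highest weight $O(n)$ contribute. By Weyl's law these have total dimension $O(n^{\dim K/H})$. Hence
\[
\sum_{\kappa\in nO_C\cap\Lambda}d(\kappa)I_H(\lambda,\kappa)=O\big(d(\lambda)\,n^{e+r}\big)\qquad(\lambda\in n\Omega\cap\Lambda).
\]
Since $d(\kappa)$ and $d(\lambda)$ are comparable, the mean of $I_H$ over $n(\Omega\times O_C)$ is $O(n^e)$. The leading form of $P_{H,C}$ is non-negative on $C$, so the claim follows.

Let $g_{H,C}$ be the part of $P_{H,C}$ of degree $e$. Suppose that $p_n\in a\times a$ and $p_n/n\to p\in(\Omega\times\Omega)\cap\overline C$. Choose $p^\pm\in C$ close to $(1\pm\epsilon)p$. By \eqref{eq-monotone}, $n^{-e}I_H(p_n)$ lies asymptotically between $g_{H,C}(p^-)$ and $g_{H,C}(p^+)$. So it tends to $g_{H,C}(p)$. The forms $g_{H,C}$ therefore fit together to give a continuous function $g_H$ on $\Omega\times\Omega$.

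Let $r\geq2$. Suppose that, at some point, the differentials of the functions $g_{H,C}(\,\cdot\,,\eta)$ with $\eta\in O_C$ span an $r$-dimensional space. Choose $r$ of these functions with non-zero Jacobian, and choose $\kappa_j\in a$ with $\kappa_j/n\to\eta_j$. Then the polynomials $P_{H_j,C_j}(\,\cdot\,,\kappa_j)$ have non-zero Jacobian for large $n$, and (b) holds.

Suppose then that there is no such point. By Lemma~\ref{lem-span} there is a basis $Y_1,\dots,Y_r$ of $\ft$ drawn from the sets $\cT_H$. By the constant rank theorem there is a non-constant curve in $\Omega$ on which all the functions $g_{H,C}(\,\cdot\,,\eta)$ are constant. This holds first for $\eta\in O_C$, and then for all $\eta$ because $g_{H,C}$ is a polynomial. We may assume that each $\xi$ on the curve separates the points of each orbit $WY_j$. For $\eta\in\Omega$, the continuous function $g_H(\,\cdot\,,\eta)$ takes finitely many values on the curve, so is constant there. Hence, if $\xi,\eta$ lie on the curve, and $\lambda_n,\mu_n\in a$ satisfy $\lambda_n/n\to\xi$ and $\mu_n/n\to\eta$, then
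\begin{equation}\label{eq-small}
n^{-e}\int_H|\chi_{\lambda_n}-\chi_{\mu_n}|^2\to g_H(\xi,\xi)-2g_H(\xi,\eta)+g_H(\eta,\eta)=0.
\end{equation}
The functions $Y\mapsto n^{-N}\chi_{\lambda_n}(\exp(Y/n))$ on $\fk$ are uniformly Lipschitz. By \eqref{eq-weyl} they converge to an invariant function $F_\xi$, and for $Y\in\ft$
\[
F_\xi(tY)=c_Y\,t^{m-N}\sum_{Y_1\in WY}D_{Y_1}(\xi)\,e^{it\langle\xi,Y_1\rangle},\qquad c_Y\neq0.
\]
Restricting the integral in \eqref{eq-small} to a ball of radius $1/n$ about the identity shows that $F_\xi=F_\eta$ near $0$ in $\fh$. Comparing frequencies gives $\langle\xi,Y_j\rangle\in\langle\eta,WY_j\rangle$ for all $j$. So the curve is constant, a contradiction.
\end{proof}

\section{The spectrum near a fixed point}\label{sec-spectrum}

Suppose that a compact connected Lie group $G$ acts smoothly and effectively on a connected manifold $X$ and fixes $z$. For an invariant metric, $(G,T_zX)$ is a linear pair, and a ball about $z$ is equivariantly diffeomorphic to a ball in $T_zX$. The aim of this section is the following result.

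\begin{thm}\label{thm-spectrum}
Let compact connected Lie groups $G$ and $G'$ act smoothly and effectively on connected manifolds $X$ and $X'$, and let $\theta:C_0(X)\rtimes G\to C_0(X')\rtimes G'$ be an isomorphism. For each fixed point $z\in X$ there are a fixed point $z'\in X'$ and a matching of $(G,T_zX)$ with $(G',T_{z'}X')$.
\end{thm}

We begin with four lemmas about a linear pair $(K,V)$. The stability subgroups over $V_0$ form a locally trivial bundle of groups, so their duals $\hat S_y$ form a covering space of $V_0$. A \emph{sheet} is a continuous section of this covering.

\begin{lemma}\label{lem-sheets}
The covering is trivial, and every sheet is $K$-equivariant.
\end{lemma}

\begin{proof}
By (S1), $\pi_1(V_0)$ is normally generated by small circles in the normal planes to the orbit-type manifolds of codimension $2$. Let $x$ be the centre of such a circle. If $S_x$ acts on the plane through a finite group, then this contains no reflections by (S1), and the stability subgroup is constant along the circle. Otherwise the circle is $h(t)\cdot y$ for a path $h$ in $S_x$ from $e$ to an element of $S_y$, and the monodromy is an inner automorphism of $S_y$. In both cases it acts trivially on $\hat S_y$. Equivariance follows because $K$ is connected.
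\end{proof}

This argument is close to the study of orbifold fundamental groups in \cite[\S3]{GL}. For a sheet $s$ and any $x\in V$, let $s(x)$ be the set of $\sigma\in\hat S_x$ whose restriction to $S_y$ contains $s(y)$, where $y$ is a principal point in a slice at $x$. By (S1) this is independent of $y$.

\begin{lemma}\label{lem-visible}
Let $y$ lie in a slice at $x$, let $s$ be a sheet and let $\tau\in s(y)$. Suppose that $\sigma=\Ind_{S_y}^{S_x}\tau$ is irreducible, and that $\tau$ is the only member of $s(y)$ in $\sigma|_{S_y}$. Then $S_y=S_x$.
\end{lemma}

\begin{proof}
The index of $S_y$ is finite, and $\tau$ occurs once in $\sigma$. For a principal point $u$ in the slice at $x$, let $B_u\neq0$ be the $s(u)$-isotypic subspace of $\sigma$. We have $B_{h\cdot u}=\sigma(h)B_u$, and $B_u$ is locally constant on the set of points with a given stability subgroup. So $u\mapsto B_u$ is real analytic. For $u$ near $y$, the space $B_u$ lies in the copy of $\tau$. By (S1) and analytic continuation, this holds for all $u$. The span of the $B_u$ is $S_x$-invariant, so $\dim\sigma=\dim\tau$.
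\end{proof}

\begin{lemma}\label{lem-soul}
Let $F$ be a face of $V/K$. A stratum $Z$ outside $\overline F$ is determined by $\overline Z\cap\overline F$.
\end{lemma}

\begin{proof}
The intersection contains the origin. Choose $x$ over one of its strata of largest dimension. Near the orbit of $x$, the orbit space is $\R^k\times U/S_x$, where $U$ is the non-trivial part of the slice representation. If $x$ lies over $F$, only one other stratum comes near $x$, and it is $Z$.

Otherwise, let $Q$ be the quotient of the unit sphere of $U$. The trace of $\overline F$ in $Q$ contains the closure of a face of $Q$. By the choice of $x$, the trace of $\overline Z$ is a non-empty compact union of strata of $Q$ which misses this closure. In the normal bundle given by (S3), a union of strata which contains a non-zero vector contains the open ray through it. So the trace of $\overline Z$ is the zero section. Thus $Z$ is the stratum containing this particular orbit.
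\end{proof}

Call two sheets $s$ and $t$ \emph{adjacent} if $s(x)\cap t(x)\neq\emptyset$ for the points $x$ over some face $F$. The same then holds over $\overline F$.

\begin{lemma}\label{lem-adjacent}
Any two sheets are joined by a chain of adjacent sheets.
\end{lemma}

\begin{proof}
Let $x$ lie over a face and let $y$ be a principal point in a slice at $x$. Taking $1$-jets at the identity coset shows that the restriction of $\Ind_{S_y}^{S_x}\tau$ to $S_y$ contains $\tau\otimes(\fs_x/\fs_y)_\C$. By Lemma~\ref{lem-sheets}, we can transport the representation $(\fs_x/\fs_y)_\C$ to every principal point, and the result depends only on the face. Let $B(y)$ be the sum of these representations over all faces. Then $s$ and $t$ are adjacent whenever $t(y)\subset s(y)\otimes B(y)$. Since $B(y)$ is self-dual, it suffices to show that its kernel $J(y)$ is trivial.

Fix a principal stability subgroup $M$. Then $J(y)$ is locally constant on the dense subset $V^M\cap V_0$ of $V^M$. Let $x\in V^M$, and let $U$ be the non-trivial part of the slice representation at $x$. By the slice theorem, $M$ is a principal stability subgroup of $U$, and $U^M$ is the normal space in $V^M$ to the set of points with the orbit type of $x$.

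Suppose that this set has codimension one, so that $U^M=\R v$. Then $x$ lies over a face, and by (S1) there is $h$ in the identity component of $S_x$ with $h\cdot v=-v$. The group $J(x+\epsilon v)$ acts trivially on $\fs_x/\fm$, so it is a normal subgroup of the kernel of $S_x$ on $U$. A connected group acts on a compact Lie group by inner automorphisms, so $h$ normalises $J(x+\epsilon v)$. Hence $J(x-\epsilon v)=J(x+\epsilon v)$.

It follows that $J(y)$ is a constant group $J$ on $V^M\cap V_0$, and that $J$ acts trivially on $\fs_x/\fm$ for every $x\in V^M$ over a face. By (S2), $J$ acts trivially on $\fk/\fm$. As an $M$-module, $V$ is the sum of $\fk/\fm$ and a trivial module. So $J$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spectrum}]
Write $[x,\sigma]$ for the irreducible representation induced from $\sigma\in\hat S_x$. These exhaust the spectrum, and $[x,\sigma]\mapsto G\cdot x$ is continuous. We use the following consequence of \cite[Propositions~3.4 and~3.5]{AaH} and \cite[Theorem~4.1]{ASS}. If $y_n\to x$, $S_{y_n}=M$ for all $n$, and $\tau\in\hat M$, then the limits of $[y_n,\tau]$ are exactly the $[x,\sigma]$ with $[\sigma|_M:\tau]\neq0$. Moreover, the upper multiplicity satisfies $M_U([x,\sigma])\geq[\sigma|_M:\tau]$. In particular, if $s$ is a sheet near $z$ and $y_n\to x$ through principal points, then $[y_n,s(y_n)]$ converges exactly to the $[x,\sigma]$ with $\sigma\in s(x)$.

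Let $\hat\theta$ be the homeomorphism of spectra induced by $\theta$. The finite-dimensional irreducible representations are those over fixed points. If $M$ is a principal stability subgroup and $I_M(\lambda,\mu)\neq0$, then $[z,\lambda]$ and $[z,\mu]$ are limits of one sequence, so their images lie over one orbit. The core of $M$ is trivial. So Lemma~\ref{lem-link}, applied on both sides, gives a fixed point $z'$ and a degree-preserving bijection $\Phi$ with
\[
\hat\theta[z,\lambda]=[z',\Phi\lambda].
\]
We now work in linear balls about $z$ and $z'$.

Call a point $\pi$ of the spectrum \emph{regular} if $M_U(\pi)=1$ and no sequence converging to $\pi$ has a second limit. Points over principal orbits are regular by \cite[Corollary~2]{E}. Conversely, suppose that $[x,\sigma]$ is regular, $y$ is a principal point in a slice at $x$, and $\tau\subset\sigma|_{S_y}$ is irreducible. Then $\sigma=\Ind_{S_y}^{S_x}\tau$ by Frobenius reciprocity, so $x$ is principal by Lemma~\ref{lem-visible}.

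Fix a sheet $s$. The points $[y,s(y)]$ with $y$ principal and close to $z$ form a connected set of regular points. Their images lie over points close to $z'$, and hence in a single sheet $s'$. For $x$ near $z$, the points $[x,\sigma]$ with $\sigma\in s(x)$ are limits of one sequence. So their images lie over a single orbit $f_s(G\cdot x)$. This orbit is the limit of $f_s(G\cdot y_n)$ for every sequence of principal points $y_n\to x$, so $f_s$ is continuous. The same construction applies to $\theta^{-1}$. Hence $s\mapsto s'$ is a bijection, $f_s$ is a homeomorphism between neighbourhoods of $z$ and $z'$ in the orbit spaces, and $\hat\theta$ carries $s(x)$ onto the corresponding set for $s'$.

Put $m_\lambda[x,\sigma]=[E_\lambda|_{S_x}:\sigma]$. Let $e_\lambda\in C^*(G)$ be a minimal projection of type $\lambda$, and let $b\in C_c(X/G)$ equal $1$ near $z$. Then $be_\lambda\in C_0(X)\rtimes G$, and its image in a representation $\pi$ over a point near $z$ is a projection of rank $m_\lambda(\pi)$. Let $e'_{\Phi\lambda}$ be the image of $\theta(be_\lambda)$ in the fibre $C^*(G')$ at $z'$, and choose $b'$ like $b$. The element $\theta(be_\lambda)-b'e'_{\Phi\lambda}$ vanishes at $z'$, so has norm less than $1$ in nearby fibres. Therefore
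\begin{equation}\label{eq-rank}
m_\lambda[x,\sigma]=m'_{\Phi\lambda}\big(\hat\theta[x,\sigma]\big)\qquad(\sigma\in s(x))
\end{equation}
for $x$ in a neighbourhood of $z$ which depends on $\lambda$ and $s$.

Next consider the function
\[
I_{x,s}(\lambda,\mu)=\sum_{\sigma\in s(x)}m_\lambda[x,\sigma]\,m_\mu[x,\sigma],
\]
which depends only on $s$ and the stratum of $x$. For $y$ in a slice at $x$,
\[
I_{y,s}(\lambda,\mu)=\sum_{\sigma_1,\sigma_2\in s(x)}m_\lambda[x,\sigma_1]\,m_\mu[x,\sigma_2]\sum_{\tau\in s(y)}[\sigma_1|_{S_y}:\tau]\,[\sigma_2|_{S_y}:\tau].
\]
The inner sum is at least $\delta_{\sigma_1\sigma_2}$. If $I_{y,s}=I_{x,s}$, then it always equals $\delta_{\sigma_1\sigma_2}$, and Lemma~\ref{lem-visible} gives $S_y=S_x$. So the strata are the connected components of the level sets of $x\mapsto I_{x,s}$. Finitely many pairs $(\lambda,\mu)$ distinguish these level sets. Hence, by \eqref{eq-rank}, $f_s$ induces a bijection $\varphi_s$ between the strata, which preserves dimensions and closure relations.

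Suppose that $s$ and $t$ are adjacent along $F$. Then $f_s=f_t$ on $\overline F$ near $z$, so $\varphi_t^{-1}\varphi_s$ fixes each stratum in $\overline F$. By Lemma~\ref{lem-soul}, $\varphi_s=\varphi_t$. By Lemma~\ref{lem-adjacent}, $\varphi=\varphi_s$ is independent of $s$.

Finally, let $k(x,\sigma)$ be the number of sheets $s$ with $\sigma\in s(x)$. Then
\[
I_{S_x}(\lambda,\mu)=\sum_s\sum_{\sigma\in s(x)}\frac{m_\lambda[x,\sigma]\,m_\mu[x,\sigma]}{k(x,\sigma)}.
\]
Only the finitely many sheets with $\lambda\in s(z)$ contribute to the sum, or to the denominators of its non-zero terms. So for $x$ near $z$, $\hat\theta$ matches the terms with those of the corresponding sum for $(\Phi\lambda,\Phi\mu)$. Each inner sum depends only on $s$ and the stratum of $x$, and every stratum accumulates at $z$. Thus $(\Phi,\varphi)$ is a matching.
\end{proof}

\section{Affine maps between weight lattices}\label{sec-affine}

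In this section we fix a matching between indecomposable pairs $(K,V)$ and $(K',V')$ with $K$ and $K'$ non-abelian. Let $\Omega$ be as in Proposition~\ref{prop-independent}. A \emph{thick family} is a collection of sets $A_n\subset n\Omega\cap\Lambda$, indexed by infinitely many $n$, with $|A_n|\geq\delta n^r$ for some $\delta>0$. A \emph{refinement} is a thick family obtained by passing to a subsequence and to subsets. We use three elementary facts.
\begin{itemize}
\item[(T1)] If each $A_n$ is split into a bounded number of parts, then the largest parts form a refinement.
\item[(T2)] A non-zero polynomial of bounded degree vanishes at $O(\ell^{r-1})$ lattice points of a cube of side $\ell$.
\item[(T3)] For each $\nu\in\Lambda$ there is $k\geq1$ such that the sets $\{\lambda\in A_n:\lambda+k\nu\in A_n\}$ contain a refinement.
\end{itemize}

\begin{lemma}\label{lem-dorge}
Let $(A_n)$ be a thick family and $p\geq1$ an integer. Suppose that $y_n:A_n\to\Z$ satisfies $y_n=O(n^p)$ and $R_n(\lambda,y_n(\lambda))=0$, where the $R_n$ are non-zero real polynomials of bounded degree. Then, on a refinement, $y_n$ agrees with a polynomial of degree at most $p$.
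\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\Z^r$. By (T1) and (T2) we may assume that $R_n(\lambda,\cdot)\neq0$ and that $y_n(\lambda)$ is its $j$th real root, for a fixed $j$. Thus $y_n$ is the restriction of a semialgebraic function $u$ on $\R^r$ of bounded complexity. By setting $u=0$ where it is undefined or too large, we arrange that $u=O(n^p)$.

On each line, $u$ has boundedly many intervals of monotonicity. So the absolute values of its first differences have sum $O(n^{p+r-1})$ over a cube of side $O(n)$. Put $\eta=1/(2p+2)$. The first differences are then at most $n^{p-1+\eta}$ outside a set of $O(n^{r-\eta})$ lattice points. Truncate them at this size and repeat the argument. After $p+1$ steps we find that all differences of $u$ of order $p+1$ are at most $n^{-1/2}$, outside a set of $o(n^r)$ lattice points.

Tile $\Z^r$ by cubes of a large fixed side $\ell$. A fixed proportion of $A_n$ lies in cubes which contain no exceptional point and at least $\delta_1\ell^r$ points of $A_n$, where $\delta_1>0$ is independent of $\ell$. On such a cube $B$, Newton's interpolation formula shows that $u$ is within $o(1)$ of a polynomial of degree at most $p$. The restrictions of these polynomials to $A_n\cap B$ form a rational subspace of $\R^{A_n\cap B}$, and up to translation there are finitely many such subspaces. An integer vector close enough to one of them lies in it. So for large $n$, $y_n$ agrees on $A_n\cap B$ with a polynomial $P_B$ of degree at most $p$. If $\ell$ is large, then $R_n(\lambda,P_B(\lambda))$ is identically zero by (T2). There are boundedly many polynomials with this property, and (T1) finishes the proof.
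\end{proof}

We call a rational linear isomorphism $L:\ft^*\to\ft'^*$ \emph{admissible} if it maps the dominant chamber onto the dominant chamber, $D'\circ L=D$, and
\begin{equation}\label{eq-admissible}
L(\R\Lambda_H)=\R\Lambda_{H'},\qquad L^*\cT_{H'}=\cT_H
\end{equation}
for all partners $H$ and $H'$. Here $L^*$ is the transpose.

\begin{prop}\label{prop-affine}
For every thick family there are an admissible $L$ and elements $b_n\in\fz'^*$ such that, on a refinement,
\begin{equation}\label{eq-affine}
\Phi\lambda+\rho'=L(\lambda+\rho)+b_n\qquad(\lambda\in A_n).
\end{equation}
\end{prop}

\begin{proof}
Refine so that the $A_n$ lie in one class modulo $q\Lambda$. Apply Proposition~\ref{prop-independent}(2) to $K$ and Proposition~\ref{prop-independent}(1) to $K'$. After a further refinement, we get algebraically independent polynomials $f_1,\dots,f_r$ on $\ft^*$ and polynomials $f'_1,\dots,f'_r$ on $\ft'^*$ such that
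\[
f_j(\lambda)=f'_j(\Phi\lambda)\qquad(\lambda\in A_n).
\]
They depend on $n$, but have bounded degree. If $r=1$, we take $f_1=d$ and $f_1'=d'$.

Any $k+1$ polynomials of bounded degree in $k$ variables satisfy a non-trivial relation of bounded degree. By (T2), it follows that for large $n$ the image under $\Phi$ of a refinement of $(A_n)$ lies in no affine subspace of dimension less than $r$. Hence $r\leq r'$, and $r=r'$ by symmetry. Similarly, for each linear function $y$ on $\ft'^*$, a relation between $f'_1,\dots,f'_r,y$ gives a non-trivial equation $R_n(\lambda,y(\Phi\lambda))=0$ of bounded degree.

For a simple root $\alpha'$ we have
\[
0<\langle\Phi\lambda+\rho',\alpha'^\vee\rangle\leq d'(\Phi\lambda)=d(\lambda)=O(n^N).
\]
By Lemma~\ref{lem-dorge} we may assume that $\langle\Phi\lambda+\rho',\alpha'^\vee\rangle$ is a polynomial on $A_n$ for each positive root $\alpha'$. None of these $N'$ polynomials is constant, by the previous paragraph. By (T2), their product is a fixed multiple of $D(\lambda+\rho)$. So $N'\leq N$, and $N'=N$ by symmetry. Unique factorisation now gives a bijection $\alpha\leftrightarrow\alpha'$ of positive roots such that
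\[
\langle\Phi\lambda+\rho',\alpha'^\vee\rangle=c_{\alpha,n}\langle\lambda+\rho,\alpha^\vee\rangle.
\]
The numbers $c_{\alpha,n}>0$ have fixed product, and by (T3) they are rational with bounded denominators. So we may assume that they are independent of $n$. In particular, the component of $\Phi\lambda$ in $\ft_s'^*$ is $O(n)$.

Suppose that $\fz'\neq0$, so that $r\geq2$. Let $\lambda,\mu\in A_n$, and let $H'$ have finite core. By Proposition~\ref{prop-independent}(2)(a), $I_{H'}(\Phi\lambda,\Phi\mu)\neq0$. So each $Y\in\cT_{H'}$ has a common eigenvalue in the representations $\Phi\lambda$ and $\Phi\mu$, and hence $\langle\Phi\lambda-\Phi\mu,Y\rangle=O(n)$. By Lemma~\ref{lem-span}, $\Phi\lambda-\Phi\mu=O(n)$. We may therefore apply Lemma~\ref{lem-dorge} with $p=1$ to the central coordinates.

In either case, $\Phi$ is now affine on $A_n$. Its linear part is bounded, and has bounded denominators by (T3), so may be taken to be a fixed map $L$. This map is invertible because $\Phi(A_n)$ lies in no hyperplane. We have proved \eqref{eq-affine} and all the conditions for admissibility except \eqref{eq-admissible}.

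It is enough to prove the inclusions $\subset$ in \eqref{eq-admissible}. For the same inclusions for $\Phi^{-1}$ then show that the two sides have the same dimension and consist of the same number of subspaces. The first inclusion follows from (T3) and Lemma~\ref{lem-link}.

For the second, suppose that $Y\in\cT_{H'}$ and $L^*Y\notin\cT_H$. Choose $\nu_1,\dots,\nu_l\in\Lambda$, divisible by the number of components of $H$ and non-zero at $L^*Y$, such that each of the subspaces making up $\cT_H$ is annihilated by at least $N+1$ of them. Repeated use of (T3) gives integers $k_j\geq1$ such that, writing
\[
c=\prod_j(1-e^{k_j\nu_j})=\sum_\nu c_\nu e^\nu,
\]
there is a thick family of $\lambda\in A_n$ for which all the $\lambda+\nu$ lie in $A_n$. The function $c$ and its $W$-translates vanish to order greater than $N$ on $\exp\cE_H$, whereas the Weyl denominator vanishes to order at most $N$. So $\sum c_\nu\chi_{\lambda+\nu}=0$ on $H$. Put $\xi=\Phi\lambda+\rho'$. By \eqref{eq-relations} and \eqref{eq-weyl},
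\[
\sum_{Y_1\in W'Y}e^{it\langle\xi,Y_1\rangle}\sum_\nu c_\nu D'_{Y_1}(\xi+L\nu)\,e^{it\langle L\nu,Y_1\rangle}=0\qquad(t\in\R).
\]
We can choose $\lambda=\lambda_n$ so that $|\langle\xi,Y_1-Y\rangle|\to\infty$ for all $Y_1\neq Y$. For large $n$ the term with $Y_1=Y$ shares no frequency with the others, so it vanishes. Dividing by $D'_Y(\xi)$ and letting $n\to\infty$ gives $c(\exp tL^*Y)=0$ for all $t$. This contradicts the choice of the $\nu_j$.
\end{proof}

So far $L$ need not preserve the lengths of roots, and it may depend on the thick family. Let $\Gamma$ be the group of maps which are admissible for the identity matching of $(K,V)$. If $L$ is admissible, then the set of all admissible maps is $L\Gamma$.

\begin{lemma}\label{lem-gamma}
\begin{enumerate}
\item Let $L$ be admissible. If $\alpha,\alpha'$ are simple roots and $L^*\alpha'^\vee=c\alpha^\vee$, then $L\alpha=c\alpha'$. Hence $LWL^{-1}=W'$.
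\item The group $\Gamma$ is finite. If $w\neq0$ and $\cT_H=W\ker w$ for some stability subgroup $H$, then $\Gamma w\subset\pm Ww$.
\item $\Gamma$ preserves $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\xi=\alpha-cL^{-1}\alpha'$. Then $\langle\xi,\alpha^\vee\rangle=0$, and $\psi=s_\alpha L^{-1}s_{\alpha'}L$ is the unipotent map
\[
\lambda\mapsto\lambda+\langle\lambda,\alpha^\vee\rangle\xi.
\]
A unipotent map which permutes a finite set of lines fixes each of them pointwise. Applying this to $\psi^*$ and the coroot lines gives $\xi\in\fz^*$.

Take an irreducible submodule $U$ with a weight $w$ such that $\langle w,\alpha^\vee\rangle\neq0$. If $\fz$ acts non-trivially on $U$, then $w$ is on no root line. By Lemma~\ref{lem-corank}(1) and \eqref{eq-admissible}, $\psi$ permutes the lines through $Ww$. So $\psi w=w$, and $\xi=0$. If $\fz$ acts trivially on $U$, then $\R\Lambda_U$ is a $\psi$-invariant subspace of $\ft_s^*$ containing $w$, and again $\xi=0$.

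(2) By (1) and Lemma~\ref{lem-corank}(1), $\Gamma$ permutes the lines through the elements of $\Sigma$. Since $\Sigma$ is connected, an element which preserves each of these lines is a scalar. The scalar is $1$, because it preserves the dominant chamber and $D$. So $\Gamma$ is finite. It normalises $W$, so there is a $W\Gamma$-invariant inner product. The last assertion follows because $\Gamma$ permutes the lines through $Ww$ isometrically.

(3) Let $\gamma\in\Gamma$ and let $w\neq0$ be a weight of $V$. If $w$ is on no root line, then $\gamma w\in\Lambda$ by (2). Otherwise $w\in\ft_i^*$ for some $i$, and $\gamma\ft_i^*=\ft_j^*$ for some $j$. Suppose that $j=i$. A rational isometry cannot take the line of a long root of $K_i$ to that of a short root, since $\sqrt2$ and $\sqrt3$ are irrational. So $\gamma w\in Ww$.

Suppose that $j\neq i$, and let $U$ be an irreducible submodule with weight $w$. Since $\R\Lambda_U$ is $\gamma$-invariant, $K_j$ acts non-trivially on $U$. A non-trivial irreducible representation of $K_j$ with a zero weight has a root as a weight. So $w+\beta$ is a weight of $U$ for some root $\beta$ of $K_j$. By (2), $\gamma(w+\beta)\in\pm W(w+\beta)$. Comparing components in $\ft_j^*$ shows that $\gamma w$ is a root. Thus $\gamma$ maps a generating set of $\Lambda$ into $\Lambda$.
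\end{proof}

\begin{prop}\label{prop-identify}
We can identify $\fk'$ with $\fk$, and $\ft'$ with $\ft$, preserving the positive roots and the rational structure, so that the following hold.
\begin{enumerate}
\item $\cT_H=\cT_{H'}$ and $\R\Lambda_H=\R\Lambda_{H'}$ for all partners.
\item There is a thick family such that $\Phi\lambda-\lambda$ is constant on each $A_n$.
\item The group $\Gamma_0=\{\gamma\in\Gamma:\gamma\rho=\rho\}$ permutes the simple roots and preserves $\fz^*$. For all but $o(n^r)$ of the points $\lambda\in n\Omega\cap\Lambda$ we have $\Phi\lambda\in\Gamma_0\lambda+\fz^*$. The corresponding statement holds for $\Phi^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that \eqref{eq-affine} holds at some $\lambda$ for which $L\lambda$ is integral on the coroots. Then the numbers $\langle L\rho,\alpha'^\vee\rangle$ with $\alpha'$ simple are positive integers. Since $D'(L\rho)=D(\rho)=1$, they all equal $1$. By Lemma~\ref{lem-gamma}(1), $L$ then matches the simple roots and the simple coroots, and $L\rho=\rho'$. So $L$ comes from an isomorphism of Lie algebras.

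There are finitely many admissible maps, so there is $k\geq1$ with $kL\Lambda\subset\Lambda'$ for all of them. Apply Proposition~\ref{prop-affine} to the family $n\Omega\cap k\Lambda$. By the first paragraph, we can use the resulting map to identify the Lie algebras. This gives (1) and (2).

The admissible maps for $\Phi$ and for $\Phi^{-1}$ are now the elements of $\Gamma$. They preserve $\Lambda$ and $\Lambda'$ by Lemma~\ref{lem-gamma}(3). So, by the first paragraph again, every map arising in Proposition~\ref{prop-affine} lies in $\Gamma_0$. The exceptional points in (3) therefore contain no thick family.
\end{proof}

\section{Main results}\label{sec-main}

\begin{thm}\label{thm-main}
Let compact connected Lie groups $G$ and $G'$ act smoothly and effectively on connected manifolds $X$ and $X'$. Suppose that $C_0(X)\rtimes G\cong C_0(X')\rtimes G'$ and that $G$ fixes a point $z$. Then there are a fixed point $z'\in X'$, an isomorphism $G\to G'$, and a diffeomorphism between invariant neighbourhoods of $z$ and $z'$ which takes $z$ to $z'$ and is equivariant for this isomorphism.
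\end{thm}

Since an action is linear near a fixed point, this follows from Theorem~\ref{thm-spectrum} and the next result.

\begin{thm}\label{thm-matching}
If there is a matching between two linear pairs, then the pairs are equivalent.
\end{thm}

The proof uses two more lemmas. After tensoring with a character of $K'$, we may and do assume that $\Phi(0)=0$. By Lemma~\ref{lem-link}, $\Phi$ then maps $\Lambda_H\cap\Lambda^+$ onto $\Lambda_{H'}\cap\Lambda'^+$. So $\Lambda_H\mapsto\Lambda_{H'}$ is a well-defined bijection between the stability lattices, which preserves inclusions in both directions. We write it as $\Theta\mapsto\Theta'$.

\begin{lemma}\label{lem-product}
It suffices to prove Theorem~\ref{thm-matching} when both pairs are indecomposable.
\end{lemma}

\begin{proof}
Let $J$ and $J'$ be the cores of partners $H$ and $H'$. We have $x\in V^J$ exactly when $\Lambda_{S_x}\subset\Lambda_H$. So the matching restricts to one of $(K/J,V^J)$ with $(K'/J',V'^{J'})$. Taking $H=K$ gives $\dim V^K=\dim V'^{K'}$.

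Suppose that $(K,V)=(G_1\times G_2,V_1\oplus V_2)$. Then $G_1$ and $G_2$ are the cores of stability subgroups, with lattices $\Theta_1$ and $\Theta_2$, say. Let $G_1'$ and $G_2'$ be the corresponding cores in $K'$. Each class modulo $\Theta_1$ in $\Lambda^+$ meets each class modulo $\Theta_2$ exactly once. The same is then true for $\Theta_1'$ and $\Theta_2'$. Hence $\Lambda'=\Theta_1'\oplus\Theta_2'$, $K'=G_1'\times G_2'$, and $\Phi$ is a product map.

Every stability subgroup of $K$ is a product. So, for every stability subgroup $H'$ of $K'$,
\[
I_{H'}(\lambda_1+\lambda_2,0)=I_{H'}(\lambda_1,0)\,I_{H'}(\lambda_2,0)\qquad(\lambda_j\in\hat G_j').
\]
Thus $H'$ has the same invariants in every representation as the product of its two projections, and therefore equals that product. If a weight $w$ of $V'$ were non-zero on both factors, then a vector in its real weight space would have a stability subgroup meeting $T'$ in $\ker e^w$, which is not a product. So $V'=V'^{G_1'}+V'^{G_2'}$. The lemma now follows from the first paragraph by induction on $\dim K+\dim K'$.
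\end{proof}

\begin{lemma}\label{lem-periodic}
Let $\Z u\subset\fz^*$ and $\Z u'\subset\fz'^*$ be corresponding non-zero stability lattices. Suppose that $\Theta_1,\dots,\Theta_k$ are stability lattices, that $u'\notin\R\Theta_j'$ for each $j$, and that $\Theta=\sum\Theta_j$ contains $pu$ for an integer $p\geq1$. Then
\[
\Phi(\lambda+pu)=\Phi\lambda\pm pu'\qquad(\lambda\in\Lambda^+),
\]
where the sign depends only on the class of $\lambda$ modulo $\Theta+\Z u$.
\end{lemma}

\begin{proof}
Write $\Phi(\lambda+u)-\Phi\lambda=h(\lambda)u'$ with $h(\lambda)\in\Z$. If $\lambda-\mu\in\Theta_j$, then $(h(\lambda)-h(\mu))u'\in\Theta_j'$, so $h(\lambda)=h(\mu)$. By Lemma~\ref{lem-link}, $h$ is constant on classes modulo $\Theta$. Now $\Phi$ maps $\lambda+\Z u$ bijectively onto $\Phi\lambda+\Z u'$. A bijection $g$ of $\Z$ for which $g(j+p)-g(j)$ is constant has $g(j+p)-g(j)=\pm p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-matching}]
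We may assume that both pairs are indecomposable and that the groups are non-trivial. Since $\Phi$ preserves degrees, both groups are abelian or neither is. Our first aim is to identify the Lie algebras so that, for all partners and all rational $w\neq0$,
\begin{equation}\label{eq-goal}
\Pi_w\subset\cE_H\quad\Longleftrightarrow\quad\Pi_w\subset\cE_{H'}.
\end{equation}

\begin{claimA}
If $K$ is abelian, there is an identification for which \eqref{eq-goal} holds.
\end{claimA}

Here $\Phi$ maps cosets of $\Theta$ to cosets of $\Theta'$, so the correspondence preserves indices. A non-zero stability lattice has rank one exactly when all the non-zero stability lattices in it have finite index. Hence the maximal stability lattices of rank one correspond, say $\Z u_j\mapsto\Z u_j'$. They lie on distinct lines, and they generate $\Lambda$ and $\Lambda'$.

If $r=1$, identify $u_1$ with $u_1'$. If $r\geq2$, then by connectedness of $\Sigma$ there is $p\geq1$ such that each $pu_j$ lies in the sum of the other $\Z u_l$. By Lemma~\ref{lem-periodic}, after changing signs, $\Phi(\lambda+pu_j)=\Phi\lambda+pu_j'$ for all $\lambda$ and $j$. So $\lambda\mapsto p^{-1}\Phi(p\lambda)$ is an isomorphism $\Lambda\to\Lambda'$ taking $u_j$ to $u_j'$, and we use it as the identification. By comparing indices, each stability lattice of rank at most one now corresponds to itself. Since $\Pi_w\subset\cE_H$ means that $\Lambda_H\subset\Z w$, Claim~A follows.

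For non-abelian $K$ we use the identification of Proposition~\ref{prop-identify}. If $\cT_H=\ft$, both sides of \eqref{eq-goal} hold. If $\ker w\not\subset\cT_H$, both fail by Lemma~\ref{lem-E}. So in Claims~B and~C we assume that $\cT_H=\cT_{H'}=W\ker w$.

\begin{claimB}
If $K$ is non-abelian and $w\notin\fz^*$, then \eqref{eq-goal} holds.
\end{claimB}

By symmetry, we suppose that $\Pi_w\subset\cE_{H'}$. Fix $k\in\Z$ and put
\[
B=\{Y\in\ft_s:\langle w,Y\rangle=2\pi k\}.
\]
By Lemma~\ref{lem-gamma}(2), for $\gamma\in\Gamma_0$ the set $\gamma^*B$ is the image of $B$ under an element of $\pm W$. So it lies in $\cE_{H'}$.

Let $Y\in B$ with $\exp Y$ of finite order. We show that $\gamma^*Y\in\cE_H$ for some $\gamma\in\Gamma_0$. Suppose not. By Lemma~\ref{lem-E} there is a $W$-invariant trigonometric polynomial $c=\sum c_\nu e^\nu$ on $T$ which vanishes on $\exp\cE_H$ and equals $1$ at each $\exp\gamma^*Y$. For large $n$ and $\lambda\in n\Omega\cap\Lambda$, the class function $c\chi_\lambda=\sum c_\nu\chi_{\lambda+\nu}$ vanishes on $H$. So $\sum c_\nu\chi'_{\Phi(\lambda+\nu)}$ vanishes on $H'$.

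Since $Y\in\ft_s$, the sum $\sum_{\gamma\in\Gamma_0}\chi_\mu(\exp\gamma^*Y)$ is unchanged when $\mu$ is replaced by an element of $\Gamma_0\mu+\fz^*$. By Proposition~\ref{prop-identify}(3), for all but $o(n^r)$ of the $\lambda$ we therefore have
\begin{align*}
0&=\sum_{\gamma,\nu}c_\nu\chi'_{\Phi(\lambda+\nu)}(\exp\gamma^*Y)\\
&=\sum_{\gamma,\nu}c_\nu\chi_{\lambda+\nu}(\exp\gamma^*Y)
=\sum_\gamma\chi_\lambda(\exp\gamma^*Y).
\end{align*}
The last sum is a polynomial in $\lambda$ on the dominant part of a sublattice of finite index. By (T2) this polynomial is zero. But its value at $\lambda=0$ is $|\Gamma_0|$, a contradiction.

The points $Y$ just considered are dense in $B$, and $\cE_H$ is a locally finite union of affine subspaces. So some $\gamma^*B$ lies in $\cE_H$, and hence so does $B$. Thus $B$ lies in one of the affine subspaces $B_1$ given by Lemma~\ref{lem-E}. Since $w\notin\fz^*$, the space $\ker w$ projects onto $\fz$, and therefore so do $\fh$ and $B_1$. Hence $B_1$ has dimension $r-1$, and is a level set of some $w_1\in Ww$. The restrictions of $w_1$ and $w$ to $\ft_s$ are proportional and have the same length. So $B_1$ is the hyperplane $w_1=\pm2\pi k$. As $\cE_H$ is invariant under $\pm W$, it contains the hyperplane $w=2\pi k$. This proves Claim~B.

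\begin{claimC}
If $K$ is non-abelian and $w\in\fz^*$, then \eqref{eq-goal} holds.
\end{claimC}

We first show that $\Lambda_U'=\Lambda_U$ for each irreducible submodule $U$ on which $\fz$ acts non-trivially. Call $U$ \emph{abelian} if its weights lie in $\fz^*$. If $U$ is not abelian, it has a weight which is neither in $\fz^*$ nor on a root line. Let $H_1$ be the stability subgroup of a corresponding non-zero vector in $U$. Claim~B and Lemma~\ref{lem-corank} give $w_{H_1}=\pm w_{H_1'}$, and hence $\Lambda_U=\Lambda_{H_1}=\Lambda_{H_1'}$.

If $U$ is abelian, let $\Z u$ be the largest stability lattice in the line $\R\Lambda_U$. It corresponds to some $\Z u'\subset\R u$. Indices in $\Z u$ are preserved, so it suffices to show that $u'=\pm u$. There are two cases.

Suppose that $u\in\R\Lambda_{U_1}$ for some non-abelian irreducible $U_1$. Then $\Lambda_{U_1}'=\Lambda_{U_1}$, and the representations of degree one in this lattice form a group $\Z v=\Lambda_{U_1}\cap\R u$. So $\Phi$ maps $\Z v$ onto itself. Counting congruence classes in $\Z u$ and in $\Z v$ gives
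\[
[\Z u:\Z u\cap\Z v]=[\Z u':\Z u'\cap\Z v],\qquad[\Z v:\Z u\cap\Z v]=[\Z v:\Z u'\cap\Z v].
\]
Thus the rational numbers $|u/v|$ and $|u'/v|$ have the same denominator and numerator.

In the remaining case, let $\Theta_1,\dots,\Theta_k$ be the lattices of those irreducible submodules whose weights do not all lie in $\R u$. Then $u'\notin\R\Theta_j=\R\Theta_j'$. Since $\Sigma$ is connected, $\sum\Theta_j$ contains some $pu$ with $p\geq1$. By Lemma~\ref{lem-periodic}, $\Phi(\lambda+lpu)-\Phi\lambda=\pm lpu'$ for all $\lambda$ and $l$. By Proposition~\ref{prop-identify}(2) and (T3), the left side equals $lpu$ for some $\lambda$ and some $l\geq1$. So again $u'=\pm u$.

We return to $H$. By Lemma~\ref{lem-corank}(2), $\Z w_H=\Lambda_H\cap\fz^*$, and this group is generated by non-zero weights in $\fz^*$ of irreducible submodules $U$ with $\Lambda_U\subset\Lambda_H$. For such $U$ we have $\Lambda_U=\Lambda_U'\subset\Lambda_{H'}$. Hence $w_H\in\Z w_{H'}$. By symmetry $w_H=\pm w_{H'}$, and Lemma~\ref{lem-corank}(2) gives Claim~C.

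\begin{claimD}
The modules $V$ and $V'$ have the same weights, with the same multiplicities.
\end{claimD}

For a closed subgroup $C$ of $K$, the image of $V^C$ in $V/K$ is the union of the strata whose stability subgroups contain a conjugate of $C$. Each $K$-orbit meets $V^C$ in finitely many orbits of the centraliser of $C$. So the dimension of the image is $\dim V^C$ minus the largest dimension of an orbit of the centraliser in $V^C$.

This dimension is the same for the two pairs when $C=C_w$, by \eqref{eq-goal}. It is also the same when $C=T$ or $C=TK_i$. This is clear for abelian $K$, and otherwise follows from Proposition~\ref{prop-identify}(1). In particular,
\begin{equation}\label{eq-zero}
\dim V^T=\dim V'^{T'},\qquad\dim V^{TK_i}=\dim V'^{T'K_i'}.
\end{equation}

Let $n(w)$ be the sum of the multiplicities in $V$ of $w,2w,3w,\dots$, so that $\dim V^{C_w}=\dim V^T+2n(w)$. If $\Z w$ contains no root, the Lie algebra of the centraliser acts on $V^{C_w}$ through $\R$. The image of $V^{C_w}$ then has dimension
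\[
\dim V^T+\max(2n(w)-1,0),
\]
and so $n(w)=n'(w)$. If $\Z w$ contains a root, this Lie algebra acts through $\mathfrak{su}(2)$. Its generic orbit has dimension $0$, $2$ or $3$ according as $n(w)=0$, $n(w)=1$ or $n(w)\geq2$. Indeed, if every vector is fixed by a circle, then $\dim V^{C_w}\leq\dim V^T+2$. The image now has dimension
\[
\dim V^T+\max(2n(w)-3,0),
\]
and so $n(w)=n'(w)$ unless these two numbers are $0$ and $1$.

It follows that the multiplicities agree off the root lines. The weights on the line of a root $\alpha$ are multiples of $\alpha/2$, and $n(k\alpha/2)=n'(k\alpha/2)$ for $k\geq3$. Also $n(\alpha/2)-n(\alpha)$ is even, because $V$ is real and the even-dimensional irreducible representations of $\mathfrak{su}(2)$ are quaternionic. So a discrepancy on this line forces $\{n(\alpha/2),n'(\alpha/2)\}=\{0,1\}$. In that case one module has just the non-zero weights $\pm\alpha$ on the line, each once, and the other has none. Thus the difference of the characters of $V$ and $V'$ is $\sum_\alpha\epsilon_\alpha e^\alpha$, summed over the roots. Here $\epsilon_\alpha=1$ if $\alpha$ is a weight of $V$ but not of $V'$, $\epsilon_\alpha=-1$ in the opposite case, and $\epsilon_\alpha=0$ otherwise.

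If the long roots of $K_i$ are weights of a module, then so are its short roots. Hence the $\epsilon_\alpha$ do not take both signs on the roots of $K_i$. Let $W_i$ be the Weyl group of $K_i$. By Weyl's formula, $\dim V^{TK_i}$ is the alternating sum, over $v\in W_i$, of the multiplicities of $\rho-v\rho$. If $\rho-v\rho$ is a root $\alpha$, then $|\rho-\alpha|=|\rho|$, so $\alpha$ is simple and $v=s_\alpha$. Therefore \eqref{eq-zero} says that the sum of the $\epsilon_\alpha$ over the simple roots of $K_i$ is zero. Since $\epsilon$ is $W$-invariant, all the $\epsilon_\alpha$ vanish. This proves Claim~D.

So $V$ and $V'$ are isometrically isomorphic $\fk$-modules. Since $K$ and $K'$ are the connected groups generated by the images of $\fk$, the pairs are equivalent.
\end{proof}

\begin{cor}\label{cor-motion}
Let $K\subset\SO(V)$ and $K'\subset\SO(V')$ be closed connected subgroups. The following are equivalent.
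\begin{enumerate}
\item $C^*(V\rtimes K)\cong C^*(V'\rtimes K')$.
\item Some linear isometry of $V$ onto $V'$ conjugates $K$ onto $K'$.
\item The Lie groups $V\rtimes K$ and $V'\rtimes K'$ are isomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
The Fourier transform identifies $C^*(V\rtimes K)$ with $C_0(V)\rtimes K$. The tangent representation at any fixed point of $V'$ is $V'$ itself. So (1) implies (2) by Theorems~\ref{thm-spectrum} and~\ref{thm-matching}. The other implications are clear.
\end{proof}

\begin{example}
The groups $\SO(8)$, $\operatorname{Spin}(7)$, $\operatorname{U}(4)$, $\operatorname{SU}(4)$ and $\operatorname{Sp}(2)$ have exactly the same orbits in $\R^8$. In each case the crossed product is an extension of $C^*(K)$ by a countably infinite direct sum of copies of $C_0(\R)\otimes\mathcal K$, where $\mathcal K$ is the algebra of compact operators. By Corollary~\ref{cor-motion}, no two of these crossed products are isomorphic.
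\end{example}

\begin{example}\label{ex-sharp}
We show that the hypotheses of Theorem~\ref{thm-main} are needed.

(1) The ineffective actions of $\T$ and $\T^2$ on a point both have crossed product $c_0$.

(2) The actions of $\T$ and $\T^2$ on themselves have no fixed point, and both have crossed product $\mathcal K$.

(3) Let a compact group $G$ act on the open cone over $G$. This action is effective and has a fixed point. The crossed product is
\[
\{f\in C_0([0,\infty),\mathcal K(L^2(G))):f(0)\in C^*(G)\}.
\]
Up to isomorphism, this is the same for $G=\T$ and $G=\T^2$. So the rotation action of $\T$ on the plane has the same crossed product as an action of $\T^2$ on a space with one singular point.

(4) Cappell and Shaneson \cite{CS} found inequivalent orthogonal representations of a finite cyclic group which are equivariantly homeomorphic. Add to both a large number of copies of a faithful plane representation. The resulting crossed products are isomorphic. The images of the group are not conjugate, since a conjugacy would induce an automorphism preserving the plane representation. Such an automorphism is the identity or inversion, and both preserve every real representation. So the connectedness of the groups cannot be omitted.
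\end{example}

\begin{remark}
Theorem~\ref{thm-main} determines the action only near its fixed points. Also, the proof uses the degrees of the finite-dimensional representations, so it does not decide whether Morita equivalence can replace isomorphism.
\end{remark}

\end{document}
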